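\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\abs}[1]{\vert #1\vert}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Commuting reflections]{Commuting reflections and the first nonstable
homotopy groups of the unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\"uttmann and Rigas exhibited $n$ commuting maps $\Sph^{2n}\to\SU(n)$ with
constant product, each of which represents $(n-1)!$ times the same generator
of $\pi_{2n}\SU(n)$. We give a short proof of their theorem by splitting
Bott's generator of $\pi_{2n+1}\U(2n)$ into $n$ commuting families of complex
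reflections. The only input beyond elementary homotopy theory is Bott
periodicity. In particular, the order $n!$ of $\pi_{2n}\SU(n)$ is not assumed
but comes out of the argument.
\end{abstract}

\maketitle

\section*{Introduction}
The group $\pi_{2n}\SU(n)$ has been known to be cyclic of order $n!$ since
Bott's divisibility theorem of 1958 \cite{bottloop}. In 2003, P\"uttmann and
Rigas made the vanishing of the $n!$-th multiple of a generator visible
\cite[Theorem~3.2]{pr}. They conjugate $n$ paths of diagonal matrices by a
generator of $\pi_{2n-1}\SU(n)$. This gives $n$ commuting maps whose product
is constant, and their theorem identifies each of them with $(n-1)!$ times
one and the same generator of $\pi_{2n}\SU(n)$.

Their proof relies on two results besides the periodicity theorem. The factor
$(n-1)!$ is imported from the divisibility theorem, which is proved by a
cohomological study of loop spaces. The generator is recognized by deforming
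it into the characteristic map in Steenrod's book \cite{steenrod}. Our purpose
is to give a proof that needs neither of them. Up to a scalar, each of the $n$
maps is a family of complex reflections. We extend these families from the
sphere to the ball in such a way that they still commute. Their product is
then Bott's generator of $\pi_{2n+1}\U(2n)$, up to a factor in $\U(n)$.
This identity and one exact sequence give both the order of the group and the
class of the maps.

Several ingredients have a history. The idea of splitting a scalar matrix into
$n$ commuting factors is that of \cite{pr}. The cell of reflections in
Lemma~\ref{l:cell} is classical \cite{steenrod}, \cite{yokota}. The class of
the $n$ maps can also be read off from Bott's computation of Samelson products
\cite{bottsamelson}, which again presupposes the order $n!$; the relation
between Samelson products and the periodicity map was developed by James
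\cite{james}. The growth of a degree by the factor $n$ under the periodicity
map is familiar from the work of Toda \cite{toda} and Lundell \cite{lundell},
and we do not claim it as new. Our contribution is the factorization
(\ref{e:product}) as a common source of these facts. No result of the works
just mentioned is used in the proof.

\smallskip

We embed $\C^k$ in $\C^m$ by the first $k$ coordinates and $\U(k)$ in $\U(m)$
accordingly. The standard basis vectors are $e_1,e_2,\ldots$, and $v^*$ is the
conjugate transpose of $v$. Maps from a sphere to a connected group may be
deformed without regard to base points, and $\pi_r\SU(n)=\pi_r\U(n)$ for
$r\ge2$. If $H$ is a subgroup of a topological group $K$ and $r\ge 2$, the sum
in $\pi_r(K,H)$ is induced by the pointwise product of maps. Indeed, this
group is $\pi_{r-1}$ of the topological group of paths from $\1$ to $H$.

\section{The stable homotopy groups}
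\label{s:stable}

\subsection{Bott periodicity}
Let $n\ge1$. We denote by $\Gr$ the Grassmannian of orthogonal projections of
rank $n$ in $\C^{2n}$ and by $P_0$ the projection onto $\C^n$. We use the
periodicity theorem in its original form \cite{bottmorse},
\cite[\S23, Theorem~23.3]{milnor}:

\smallskip
\emph{For $r<2m$ the group $\pi_r\U(m)$ is infinite cyclic if $r$ is odd and
trivial if $r$ is even. The map that assigns to $P\in\Gr$ the loop
\begin{gather*}
  t\mapsto e^{itP}e^{-itP_0},\qquad 0\le t\le 2\pi,
\end{gather*}
induces an isomorphism $\pi_{2n}\Gr\to\pi_{2n+1}\U(2n)$.}
\smallskip

The references phrase this with the minimal geodesics
$t\mapsto e^{it(P-\1/2)}$ from $\1$ to $-\1$ in $\SU(2n)$. We have divided
them by the one that belongs to $P_0$.

\subsection{An exact sequence}
The last column defines a bundle $\U(m)\to\U(m+1)\to\Sph^{2m+1}$. Hence the
pair $(\U(N),\U(m))$ is $2m$-connected for all $N\ge m$. In particular, we may
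replace $\U(2n)$ by $\U(n+1)$ in the first two terms of the exact sequence
\begin{gather}
\label{e:exact}
  \pi_{2n+1}\U(2n)\overset{\iota}{\longrightarrow}
  \pi_{2n+1}\bigl(\U(2n),\U(n)\bigr)\overset{\partial}{\longrightarrow}
  \pi_{2n}\U(n)\longrightarrow\pi_{2n}\U(2n)=0.
\end{gather}
After this replacement, the last column identifies the relative group with
$\pi_{2n+1}\Sph^{2n+1}\approx\Z$. We call the relative group $\Gamma$.

The columns of a map $\Sph^{2n-1}\to\U(n)$ are homotopic self-maps of
$\Sph^{2n-1}$, because any two $e_j$ can be joined by a path of unit vectors.
Let $d_n$ be the absolute value of their degree for a generator of
$\pi_{2n-1}\U(n)$. Then $d_1=1$, and the image of $\iota$ is $d_{n+1}\Gamma$.

\section{A factorization of Bott's generator}
\label{s:factor}

Let $D$ be the closed unit ball in $\C^n$. We represent elements of $\Gamma$
by maps on the $(2n+1)$-ball $B=[0,2\pi]\times D$ that send $\partial B$ to
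$\U(n)$ and the base point $(0,0)$ to $\1$. For a unit vector $v$ we write
\begin{gather*}
  R(t,v)=e^{itvv^*}=\1+(e^{it}-1)vv^*
\end{gather*}
for the complex reflection that multiplies $v$ by $e^{it}$ and fixes
$v^\perp$.

Now let $\eta:\Sph^{2n-1}\to\U(n)$ be any map that represents a generator of
$\pi_{2n-1}\U(n)$. For $x\in D$ the columns $v_1(x),\ldots,v_n(x)$ of the
$2n\times n$ matrix
\begin{gather*}
  V(x)=\begin{pmatrix}\abs{x}\,\eta(\hat x)\\[2pt]
  \sqrt{1-\abs{x}^2}\;\1\end{pmatrix},
  \qquad \hat x=x/\abs{x},
\end{gather*}
are orthonormal; the upper block is zero at $x=0$. We set
\begin{gather*}
  F_j:B\to\U(2n),\qquad F_j(t,x)=R\bigl(t,v_j(x)\bigr).
\end{gather*}
We have $F_j=\1$ for $t=0$ and $t=2\pi$, and $v_j(x)\in\C^n$ for $\abs{x}=1$.
Thus $F_j$ represents an element of $\Gamma$.

\begin{lem}
\label{l:product}
The classes $[F_1],\ldots,[F_n]\in\Gamma$ are equal, and $n[F_1]$ generates
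the image of $\iota$.
\end{lem}

\begin{proof}
Moving a unit vector $a\in\C^n$ from $e_1$ to $e_j$ in $R(t,V(x)a)$ deforms
$F_1$ into $F_j$ through maps that send $\partial B$ to $\U(n)$ and $(0,0)$ to
$\1$.

Let $P=v_1v_1^*+\dots+v_nv_n^*:D\to\Gr$. This map is equal to $P_0$ on
$\partial D$. The orthonormal $n$-frames in $\C^{2n}$ form a bundle over $\Gr$
with fiber $\U(n)$. Its total space $\U(2n)/\U(n)$ is $2n$-connected, so the
boundary map $\pi_{2n}\Gr\to\pi_{2n-1}\U(n)$ is an isomorphism. Since $V$ is a
lift of $P$ with boundary values $\eta$, the class of $P$ generates
$\pi_{2n}\Gr$. By periodicity,
\begin{gather}
\label{e:product}
  e^{itP(x)}e^{-itP_0}=F_1(t,x)\cdots F_n(t,x)\cdot e^{-itP_0}
\end{gather}
represents a generator of $\pi_{2n+1}\U(2n)$. Here the equality holds because
the projections $v_jv_j^*$ commute. The last factor takes all its values in
$\U(n)$ and therefore vanishes in $\Gamma$. Hence $\iota$ sends this generator
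to $[F_1]+\dots+[F_n]=n[F_1]$.
\end{proof}

We compare $F_1$ with the map
\begin{gather*}
  G:B\to\U(n+1),\qquad G(t,x)=R\bigl(t,w(x)\bigr),\qquad
  w(x)=\bigl(x,\sqrt{1-\abs{x}^2}\,\bigr),
\end{gather*}
which also sends $\partial B$ to $\U(n)$. Let $u=\eta e_1$ be the first column
of $\eta$.

\begin{lem}
\label{l:cell}
The class $[G]$ generates $\Gamma$, and $[F_1]=\deg(u)\,[G]$.
\end{lem}

\begin{proof}
Put $e=e_{n+1}$. The last column $Ge$ sends $\partial B$, and no other point,
to $e$. Let $y\ne e$ be a unit vector in $\C^{n+1}$. If $R(t,w)e=y$, then $w$
spans the complex line through $y-e$. The last coordinate of $y-e$ is not
zero, so this line contains exactly one vector $w=w(x)$, and $\abs{x}<1$. The
unit vectors $e$ and $y$ have the same component in $w^\perp$. Their
components in $\C w$ are thus different and of the same length, and
$R(t,w)e=y$ for exactly one $t\in(0,2\pi)$. Hence $Ge$ induces a continuous
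bijection $B/\partial B\to\Sph^{2n+1}$. This is a homeomorphism, which proves
the first claim.

For the second, note that $F_1(t,x)=G\bigl(t,\abs{x}u(\hat x)\bigr)$. The last
column of $F_1$ in $\U(n+1)$ is therefore the double suspension of $u$
followed by this homeomorphism.
\end{proof}

\section{The first nonstable homotopy groups}
\label{s:nonstable}

Let $n\ge2$ and let $\eta:\Sph^{2n-1}\to\SU(n)$ represent any generator of
$\pi_{2n-1}\SU(n)$. The maps of P\"uttmann and Rigas are defined on
$[0,\tfrac{2\pi}{n}]\times\Sph^{2n-1}$ by
\begin{gather*}
  \psi_j(t,z)=\eta(z)\cdot
  \diag(e^{-it},\ldots,e^{i(n-1)t},\ldots,e^{-it})\cdot\eta(z)^{-1},
  \qquad j=1,\ldots,n,
\end{gather*}
where $e^{i(n-1)t}$ is the $j$-th entry. In our notation, these maps and the
map $\phi$ of \cite[Lemma~3.1]{pr} read
\begin{gather}
\label{e:maps}
  \psi_j(t,z)=e^{-it}R\bigl(nt,\eta(z)e_j\bigr),\qquad
  \phi(t,z)=e^{-it}R(nt,z).
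\end{gather}
They take values in $\SU(n)$ and do not depend on $z$ at $t=0$ and
$t=\tfrac{2\pi}{n}$. We regard them as maps on the suspension $\Sph^{2n}$ of
$\Sph^{2n-1}$.

\begin{thm}
\label{t:main}
The group $\pi_{2n}\SU(n)$ is cyclic of order $n!$ and generated by $[\phi]$.
There is a sign $\varepsilon=\pm1$, independent of $j$, such that
\begin{gather*}
  [\psi_j]=(n-1)!\cdot\varepsilon[\phi]\qquad\text{for } j=1,\ldots,n.
\end{gather*}
Any two of the maps $\psi_j$ commute, and $\psi_1\cdots\psi_n=\1$ at every
point.
\end{thm}

\begin{proof}
By the two lemmas, the image of $\iota$ is generated by $n\deg(u)[G]$. Hence
\begin{gather*}
  d_{n+1}=n\,d_n .
\end{gather*}
This holds for every $n\ge1$, so $d_n=(n-1)!$ and
$\deg(u)=\varepsilon\,(n-1)!$ with $\varepsilon=\pm1$. The sequence
(\ref{e:exact}) now shows that $\pi_{2n}\U(n)$ is cyclic of order $n!$ with
generator $\partial[G]$, and the lemmas give
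$\partial[F_j]=\varepsilon\,(n-1)!\,\partial[G]$.

The maps $F_j$ and $G$ are constant on the two discs $\{0\}\times D$ and
$\{2\pi\}\times D$. Collapsing each disc to a point and rescaling $t$ is a
homotopy equivalence $\partial B\to\Sph^{2n}$, which we use to orient $B$. The
classes $\partial[F_j]$ and $\partial[G]$ are then represented by
$R(nt,\eta(z)e_j)$ and $R(nt,z)$. Multiplication by $e^{-ist}$, $0\le s\le 1$,
deforms these maps in $\U(n)$ into the maps (\ref{e:maps}). Thus
$\partial[F_j]=[\psi_j]$ and $\partial[G]=[\phi]$ in
$\pi_{2n}\U(n)=\pi_{2n}\SU(n)$.

Finally, the $n$ diagonal matrices in the definition of the $\psi_j$ commute
and have product $\1$, and they are all conjugated by the same matrix
$\eta(z)$.
\end{proof}

\begin{rem}
If the order $n!$ is taken as known, as it is in \cite{pr}, then
Lemma~\ref{l:product} alone proves \cite[Theorem~3.2]{pr}, and no degree has
to be computed. Write $[F_j]=m\gamma$ with a generator $\gamma$ of $\Gamma$
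and $m\ge0$. By (\ref{e:exact}), the generator $\partial\gamma$ has order
$nm$. Hence $m=(n-1)!$ and $[\psi_j]=\partial[F_j]=(n-1)!\,\partial\gamma$.
\end{rem}

\begin{rem}
In \cite[Remark~3.3]{pr} it is observed that the relation
$\psi_1\cdots\psi_n=\1$ shows inductively that the order of $\pi_{2n}\SU(n)$
divides $n!$, and it is suggested that the converse divisibility requires
cohomology. The identity (\ref{e:product}) supplies the converse from
periodicity alone. It shows that the relation comes from a generator of
$\pi_{2n+1}\U(2n)$, so that by exactness all other relations are multiples
of it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bottloop}
R.~Bott, \emph{The space of loops on a Lie group},
Michigan Math. J. \textbf{5} (1958), 35--61.

\bibitem{bottmorse}
R.~Bott, \emph{The stable homotopy of the classical groups},
Ann. of Math. (2) \textbf{70} (1959), 313--337.

\bibitem{bottsamelson}
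R.~Bott, \emph{A note on the Samelson product in the classical groups},
Comment. Math. Helv. \textbf{34} (1960), 249--256.

\bibitem{james}
I.~M. James, \emph{On the Bott suspension},
J. Math. Kyoto Univ. \textbf{9} (1969), 161--188.

\bibitem{lundell}
A.~T. Lundell, \emph{A Bott map for non-stable homotopy of the unitary group},
Topology \textbf{8} (1969), 209--217.

\bibitem{milnor}
J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies 51,
Princeton University Press, 1963.

\bibitem{pr}
T.~P\"uttmann and A.~Rigas, \emph{Presentations of the first homotopy groups
of the unitary groups}, Comment. Math. Helv. \textbf{78} (2003), 648--662;
arXiv:math/0301192 (whose numbering we follow).

\bibitem{steenrod}
N.~Steenrod, \emph{The topology of fibre bundles},
Princeton University Press, 1951.

\bibitem{toda}
H.~Toda, \emph{A topological proof of theorems of Bott and Borel--Hirzebruch
for homotopy groups of unitary groups},
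Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{32} (1959), 103--119.

\bibitem{yokota}
I.~Yokota, \emph{On the cellular decompositions of unitary groups},
J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{7} (1956), 39--49.

\end{thebibliography}

\end{document}
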